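\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem \ref{arithmetic}}
\newtheorem*{theoremB}{Theorem \ref{countable}}
\newtheorem*{theoremC}{Theorem \ref{kernel}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hd}{H_{\mathrm{diff}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}

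\begin{document}
\title{The kernel of the characteristic map\\ on Bott's spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Differentiable cohomology classes, and more generally the classes in the first page of Bott's spectral sequence, give invariants of flat bundles and foliations. A classical question asks whether distinct classes give distinct invariants. We show that for Lie groups the answer is negative and depends on arithmetic. The characteristic map of a unimodular algebraic Lie algebra is injective if and only if the Lie algebra is defined over a number field. Among all unimodular Lie algebras it is injective for only countably many, and it fails already in dimension four. In the higher rows of the spectral sequence there are relations even for $SL_n(\C)$. Using degenerations of flat bundles, we determine all such relations among the classes of holomorphic type.
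\end{abstract}

\tableofcontents

\section{Introduction}

For a Lie group $G$, Bott \cite{Bott} constructed a spectral sequence
\begin{equation}\label{bott}
E_1^{pq}=\Hd^{p-q}(G;S^q\g^*)\Longrightarrow H^{p+q}(BG).
\end{equation}
Arias Abad and Crainic \cite{AC} extended it to all Lie groupoids, with a representation up to homotopy in place of $\g^*$. Much of the first page dies before reaching $H^*(BG)$, but it does not lose its geometric meaning: these are the secondary classes. This paper is about which of them are actually nonzero on geometric objects.\\

{\bf The characteristic map:}
A $\g$-structure on a manifold $M$ is a $\g$-valued one-form $\omega$ satisfying the Maurer--Cartan equation. Flat bundles with a trivialization are of this kind, and so are Lie foliations. Such a form induces the characteristic map
\[
\omega^*:H^*(\g)\longrightarrow H^*(M).
\]
The injectivity problem asks whether every nonzero class is nonzero on some $\g$-structure. It arose in the work of Bott and Haefliger on foliations \cite{BH,Hae}, where $\g$ is the Lie algebra of formal vector fields, and was taken up for general $\g$ by Fuks \cite{Fuks}. See \cite{Hur} for a survey, and \cite{AcC} for the construction in the language of Lie groupoids. For a Lie group, the companion question is whether $\Hd^*(G)$ injects into the cohomology of the underlying discrete group $G^\delta$.

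The classical positive answer applies when $G$ has a cocompact lattice, by integration over the quotient (see \cite{Mil}). This covers semisimple groups, by Borel \cite{Bor}, and nilpotent groups with rational structure constants, by Malcev \cite{Mal}. We know of no earlier example of a finite dimensional Lie algebra for which injectivity fails.\\

{\bf Families of flat bundles:}
The row $q=0$ of (\ref{bott}) consists of invariants of a single flat bundle. A class in row $q$ assigns to a family of flat bundles on a space $K$ a $q$-form on the parameter space, with values in $H^*(K)$. For $G=SL_2(\C)$ there are two basic examples: the hyperbolic volume class $b_2\in E_1^{3,0}$, and the class $c_2\in E_1^{2,2}$, which on surfaces is the Atiyah--Bott--Goldman symplectic form \cite{Gol}. The injectivity problem makes sense in every row.\\

{\bf Main results:}
Call a class \emph{detected} if it is nonzero on some $\g$-structure. Our first result solves the injectivity problem for unimodular algebraic Lie algebras, and for all algebraic Lie algebras once coefficients are allowed.

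\begin{theoremA}
Let $\g$ be the Lie algebra of a real linear algebraic group of dimension $n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\g$ has a basis whose structure constants are algebraic numbers.
\item[(b)] For every tensor representation $E$, every nonzero class in $H^*(\g;E)$ is detected.
\item[(c)] The fundamental class in $H^n(\g;\Lambda^n\g)$ is detected.
\end{enumerate}
If $\g$ is unimodular, they hold if and only if every nonzero class in $H^*(\g)$ is detected.
\end{theoremA}

The positive half applies to many groups without lattices, such as affine groups, parabolic subgroups and jet groups. The negative half shows, for instance, that a simply connected nilpotent group has $\Hd^*(G)\to H^*(G^\delta;\R)$ injective only if it is defined over $\overline\Q$. This should be compared with Malcev's criterion for lattices, where the field is $\Q$. Without any algebraicity assumption, injectivity is the exception.

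\begin{theoremB}
Up to isomorphism, there are only countably many finite dimensional real Lie algebras whose fundamental class is detected.
\end{theoremB}

In particular, injectivity fails for all but countably many members of a one-parameter family of four dimensional unimodular solvable groups (Example \ref{sol}).

In the higher rows there is a second source of relations, unrelated to fields of definition. For $G=SL_n(\C)$, the holomorphic part of the first page is
\[
\Lambda(b_2,\dots,b_n)\otimes\C[c_2,\dots,c_n],
\]
the product of the invariant alternating forms and the invariant polynomials on $\g$.

\begin{theoremC}
An element of $\Lambda(b_2,\dots,b_n)\otimes\C[c_2,\dots,c_n]$ vanishes on all families of flat $SL_n(\C)$-bundles if and only if it restricts to zero in $\Lambda\mathfrak l^*\otimes S\mathfrak z^*$ for every block diagonal subalgebra $\mathfrak l$, where $\mathfrak z$ is the center of $\mathfrak l$.
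\end{theoremC}

For example, $b_nc_j$ vanishes on all families, for every $j$. No computation with finite order jets of families can prove this (Remark \ref{jets}).

We do not settle the injectivity problem for formal vector fields. Also, for a Lie algebra that is not algebraic, Theorem \ref{countable} does not say whether it belongs to the countable list.\\

{\bf Sources of the methods:}
Derivations of $\R$ were used by Borel and Tits \cite{BT} to construct discontinuous homomorphisms. They enter the homology of Lie groups made discrete through the work of Cathelineau, Dupont and Sah on scissors congruences (see \cite{Dup}). Passing from rigidity to number fields is a familiar step in the theory of lattices, and the analogue of Theorem \ref{countable} for lattices is due to Winkelmann \cite{Win}. Here the rigidity comes from Poincar\'e duality for $\g$, and no discrete subgroup is needed. The proof of Theorem \ref{kernel} follows Culler, Morgan and Shalen \cite{CS,MS} in studying representations through valuations. It uses the space of norms of \cite{GI} and theorems of Suslin and Deligne.

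\section{Preliminaries}

\subsection{$\g$-structures and their characteristic classes}

In this subsection we fix our terminology. Lie algebras and their representations are real and finite dimensional, unless stated otherwise. On a finite simplicial complex, a differential form is a compatible collection of smooth forms on the closed simplices. These forms compute cohomology, also with coefficients in a flat bundle.\\

{\bf The characteristic map:}
A $\g$-structure on a manifold or finite complex $M$ is a form $\omega\in\Omega^1(M;\g)$ with $d\omega+\frac12[\omega,\omega]=0$. For a representation $E$ of $\g$, let $E_\omega$ be the trivial bundle $M\times E$ with the flat connection $d+\omega$. Substituting $\omega$ into Chevalley--Eilenberg cochains defines
\[
\omega^*:H^*(\g;E)\longrightarrow H^*(M;E_\omega),
\]
compatibly with cup products.

\begin{definition}
A class $x\in H^*(\g;E)$ is detected if $\omega^*x\neq0$ for some $\g$-structure $\omega$.
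\end{definition}

If $G$ is any Lie group with Lie algebra $\g$, a $\g$-structure is the same as a flat principal $G$-bundle with a section. Homotopic sections give the same classes. Such pairs are classified by the homotopy quotient $EG^\delta\times_{G^\delta}G$, and the universal characteristic map is induced by the inclusion
\begin{equation}\label{universal}
C^*(\g;E)=\Omega^*(G;E)^G\subset C^*\bigl(G^\delta;\Omega^*(G;E)\bigr).
\end{equation}
A nonzero cohomology class is nonzero on some finite complex, and a finite complex can be thickened to a manifold. So manifolds and complexes detect the same classes, namely those with nonzero image under (\ref{universal}).

If $G$ is connected with maximal compact subgroup $G_c$, van Est's theorem says that $\Hd^*(G;E)$ is computed by $\Omega^*(G/G_c;E)^G$. The map to $H^*(G^\delta;E)$ is then given by (\ref{universal}) with $G/G_c$ in place of the manifold $G$. In particular, for simply connected solvable $G$ we have $\Hd^*(G;E)=H^*(\g;E)$, and the undetected classes form the kernel of $\Hd^*(G;E)\to H^*(G^\delta;E)$.\\

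{\bf Coefficients and duality:}
A \emph{tensor representation} is a subquotient of a finite direct sum of representations $\g^{\otimes a}\otimes(\g^*)^{\otimes b}$. Examples are $\R$, $S^q\g^*$ and $\Lambda^n\g$, where $n=\dim\g$. The identity of $\Lambda^n\g$ defines the \emph{fundamental class} $[\g]$, which spans $H^n(\g;\Lambda^n\g)\cong\R$. Poincar\'e duality \cite{Haz} states that the cup product
\begin{equation}\label{duality}
H^j(\g;E)\times H^{n-j}(\g;E^*\otimes\Lambda^n\g)\longrightarrow H^n(\g;\Lambda^n\g)
\end{equation}
is a perfect pairing. For unimodular $\g$, the class $[\g]$ is that of the invariant volume form.

\subsection{Results that we use}

{\bf Lattices:}
\begin{enumerate}
\item[(L1)] The identity component of a real reductive algebraic group has a discrete cocompact subgroup (Borel \cite{Bor}). It is finitely presented and can be taken torsion free.
\item[(L2)] If $\Lambda$ is discrete and cocompact in a connected Lie group $L$, then every homomorphism $\Lambda\to L$ close enough to the inclusion is injective, with discrete cocompact image (Weil \cite{Weil}).
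\item[(L3)] If $U$ is a unipotent group over $\Q$ and $E$ is a unipotent representation of $U(\R)$, then $H^*(\mathfrak u_\R;E)\to H^*(U(\Q);E)$ is an isomorphism.
\end{enumerate}
For a lattice in place of $U(\Q)$ and trivial $E$, (L3) is Nomizu's theorem \cite{Nom}. The stated form follows by filtering $E$ and writing $U(\Q)$ as an increasing union of lattices.\\

{\bf Logarithmic forms:}
\begin{enumerate}
\item[(F1)] For an infinite field $F$ and $j\leq n$, the group $H_j(GL_n(F);\Z)$ is generated by the images of the homology of $GL_{j-1}(F)$ and of the diagonal subgroup (Suslin \cite{Sus}).
\item[(F2)] Let $S$ be the complement of a simple normal crossing divisor in a smooth projective complex variety of dimension $q$. Let $\eta\neq0$ be a $\C$-linear combination of forms $d\log f_1\wedge\dots\wedge d\log f_q$, with the $f_i$ units on $S$. Then $\eta$ has a nonzero residue at some point where $q$ components of the divisor meet.
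\end{enumerate}
Statement (F2) follows from Deligne's theory \cite{Del}. Logarithmic forms inject into $H^q(S;\C)$. The classes of the given forms span a Hodge substructure of type $(q,q)$, which therefore injects into $\mathrm{Gr}^W_{2q}H^q(S;\C)$. Finally, an element of this quotient is determined by its residues.

\section{Differentiable cohomology and fields of definition}

\subsection{A rigidity principle}

In this subsection we show that a $\g$-structure which detects $[\g]$ cannot follow any nontrivial deformation of $\g$. We write $\g=(\R^n,\mu)$, where $\mu$ is the bracket. The coboundaries in $C^2(\g;\g)$ form the image of the infinitesimal action
\[
\delta_\mu:\mathfrak{gl}_n(\R)\longrightarrow\Hom(\Lambda^2\R^n,\R^n),\qquad A\mapsto A\cdot\mu.
\]

\begin{lemma}\label{rigid}
Let $\omega$ be a $\g$-structure with $\omega^*[\g]\neq0$, and let $\nu\in C^2(\g;\g)$ be a cocycle. Assume that some form $\omega+\varepsilon\alpha$ satisfies the Maurer--Cartan equation for $\mu+\varepsilon\nu$ modulo $\varepsilon^2$. Then $\nu$ is a coboundary.
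\end{lemma}

\begin{proof}
The coefficient of $\varepsilon$ in the equation is
\[
d\alpha+\mu(\omega,\alpha)+\tfrac12\nu(\omega,\omega)=0.
\]
Thus $\omega^*[\nu]=0$ in $H^2(M;\g_\omega)$. If $[\nu]\neq0$, then (\ref{duality}) gives a class $y$ with $[\nu]\cup y=[\g]$. But then $\omega^*[\g]=\omega^*[\nu]\cup\omega^*y=0$.
\end{proof}

We will integrate this information by the following standard argument.

\begin{lemma}\label{orbit}
Let $s\mapsto\mu_s$ be a smooth family of brackets over a connected manifold. Assume that $\delta_{\mu_s}$ has constant rank, and that its image contains all the first derivatives of the family at $s$, for every $s$. Then the brackets $\mu_s$ are all isomorphic.
\end{lemma}

\begin{proof}
Along a smooth path we can write $\dot\mu_t=A_t\cdot\mu_t$ with $A_t$ smooth, since the rank is constant. Solve $\dot g_t=A_tg_t$ with $g_0=1$. Then $\mu_t$ and $g_t\cdot\mu_0$ solve the same linear initial value problem.
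\end{proof}

\subsection{The countability theorem}

\begin{theorem}\label{countable}
Up to isomorphism, there are only countably many finite dimensional real Lie algebras whose fundamental class is detected.
\end{theorem}

\begin{proof}
We put all pairs $(\g,\omega)$ into countably many finite dimensional families. Fix $n$ and a finite complex $K$. Denote by $*_\mu$ the Baker--Campbell--Hausdorff product. For a small $c>0$, let $V_K$ be the set of tuples $(\mu,X)$ such that:
\begin{itemize}
\item $\mu$ is a Lie bracket on $\R^n$ with $\|\mu\|<1$;
\item $X$ assigns to each oriented edge $uv$ a vector $X_{uv}=-X_{vu}$ of norm less than $c$;
\item $X_{uv}*_\mu X_{vw}=X_{uw}$ for each triangle $uvw$.
\end{itemize}
This is a real analytic subset of an open set in a Euclidean space.

Each point of $V_K$ defines an $(\R^n,\mu)$-structure on $K$. On a simplex with vertices $v_0,\dots,v_k$, put $g_0=1$ and $g_i=\exp X_{v_0v_i}$. For a point with barycentric coordinates $t_i$, let $g(t)$ be the solution near $1$ of
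\[
\sum_i t_i\log\bigl(g(t)^{-1}g_i\bigr)=0 .
\]
If $c$ is small enough, the implicit function theorem gives a unique solution, and $\log g(t)$ is analytic in $(t,\mu,X)$. The equation is invariant under left translations and compatible with faces. Hence the forms $g^{-1}dg$ do not depend on the choice of $v_0$, and they fit together to a structure $\omega_{\mu,X}$ on $K$ which depends smoothly on $(\mu,X)$.

Suppose that $[\g]$ is detected by a structure $\omega$ on a finite complex. Choose a basis in which $\|\mu\|<1$. On each simplex write $\omega=f^{-1}df$, where $f$ is group valued and unique up to left translation. On a fine enough subdivision $K$, the vectors $X_{uv}=\log(f(u)^{-1}f(v))$ define a point of $V_K$. Normalize $f(v_0)=1$. Then the maps $f^{-1}g$ fit together to a map from $K$ to a small neighborhood of the identity. So $\omega$ and $\omega_{\mu,X}$ come from homotopic sections of the same flat bundle, and $\omega_{\mu,X}$ detects $[\g]$ as well.

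Now write $V_K$ as a countable union of connected analytic submanifolds $S$, on each of which the two functions
\[
\dim\operatorname{im}\delta_{\mu_s},\qquad
\dim\bigl(\operatorname{im}\delta_{\mu_s}+d\mu(T_sS)\bigr)
\]
are constant. This is possible by induction on dimension, because on a connected analytic manifold they are constant outside a proper analytic subset. Suppose that the structure at some $s\in S$ detects the fundamental class. Differentiating the family and applying Lemma \ref{rigid}, we see that the two functions agree at $s$, hence on all of $S$. By Lemma \ref{orbit}, all the Lie algebras occurring in $S$ are isomorphic. There are only countably many triples $(n,K,S)$.
\end{proof}

\begin{example}\label{sol}
For $\alpha\in\R$, let $\g_\alpha$ have basis $T,X,Y,Z$ and nonzero brackets
\[
[T,X]=X,\qquad [T,Y]=\alpha Y,\qquad [T,Z]=-(1+\alpha)Z.
\]
These Lie algebras are unimodular and solvable. The isomorphism class determines the three eigenvalues up to order and a common factor, so it occurs for only finitely many $\alpha$. Let $G_\alpha$ be the simply connected group. For all but countably many $\alpha$, the volume class is then a nonzero element of the kernel of
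\[
\Hd^4(G_\alpha)\longrightarrow H^4(G_\alpha^\delta;\R).
\]
For these $\alpha$, the transverse volume form of every Lie $\g_\alpha$-foliation is exact.
\end{example}

\subsection{The arithmeticity theorem}

In the algebraic case the countable list can be identified. We write $k_0=\overline\Q\cap\R$ for the real closed field of real algebraic numbers.

\begin{theorem}\label{arithmetic}
Let $\g$ be the Lie algebra of a real linear algebraic group of dimension $n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\g$ has a basis whose structure constants are algebraic numbers.
\item[(b)] For every tensor representation $E$, every nonzero class in $H^*(\g;E)$ is detected.
\item[(c)] The fundamental class in $H^n(\g;\Lambda^n\g)$ is detected.
\end{enumerate}
If $\g$ is unimodular, they hold if and only if every nonzero class in $H^*(\g)$ is detected.
\end{theorem}

Clearly (b) implies (c), and the last sentence follows from the equivalence. We prove the other two implications in turn.

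\begin{proof}[Proof that (c) implies (a)]
Let $\mathbf G$ be a real linear algebraic group with Lie algebra $\g=(\R^n,\mu)$, and let $\omega$ be a $\g$-structure on $M$ detecting $[\g]$. We view it as a flat $\mathbf G(\R)$-bundle $P$ with a section.

Let $D$ be any derivation of the field $\R$. Applying $D$ to the structure constants gives a cochain $D\mu$, which is a cocycle by the Jacobi identity. We claim that it is a coboundary. Consider the ring homomorphism
\[
\phi:\R\longrightarrow\R[\varepsilon]/(\varepsilon^2),\qquad x\mapsto x+\varepsilon Dx,
\]
and let $\widehat G$ be the group of $\R[\varepsilon]/(\varepsilon^2)$-points of the base change of $\mathbf G$ along $\phi$. This is a real Lie group. Its Lie algebra is $\R^n\oplus\varepsilon\R^n$ with the bracket $\mu+\varepsilon D\mu$. Since $\mathbf G$ is smooth, reduction modulo $\varepsilon$ is a surjection $\widehat G\to\mathbf G(\R)$ whose kernel is the vector group $\g$.

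Applying $\phi$ to matrix entries splits this surjection as a map of abstract groups. The splitting need not be continuous, but the transition functions of $P$ are locally constant. Hence $P$ lifts to a flat $\widehat G$-bundle $\widehat P$. The fibers of $\widehat P\to P$ are contractible, so the section lifts too. We obtain a solution $\omega+\varepsilon\alpha$ of the Maurer--Cartan equation for $\mu+\varepsilon D\mu$, and the claim follows from Lemma \ref{rigid}.

Let $V$ be the smallest subvariety of $\Hom(\Lambda^2\R^n,\R^n)$ defined over $k_0$ that contains $\mu$. It consists of Lie brackets. The point $\mu$ is generic in $V$ over $k_0$, hence smooth. The tangent space $T_\mu V$ is the space of derivations $k_0(\mu)\to\R$. These all extend to $\R$, so $T_\mu V$ consists of the vectors $D\mu$. By the claim,
\[
T_\mu V\subset\operatorname{im}\delta_\mu .
\]
This inclusion and the value of the rank of $\delta_\mu$ are constructible conditions over $k_0$. They therefore persist on a Zariski open neighborhood of $\mu$ in $V$. By Lemma \ref{orbit}, all points of $V(\R)$ near $\mu$ define Lie algebras isomorphic to $\g$. Since $k_0$ is real closed, $V(k_0)$ is dense in $V(\R)$, and (a) follows.
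\end{proof}

\begin{proof}[Proof that (a) implies (b)]
Fix algebraic structure constants for $\g$. The existence of an algebraic subgroup of $GL_N$ with these structure constants, defined by equations of bounded degree, is a first order statement. By the Tarski--Seidenberg principle there is such a group $\mathbf G$ over $k_0$. Write $\mathbf G=\mathbf U\rtimes\mathbf L$ with $\mathbf U$ unipotent and $\mathbf L$ reductive. Put
\[
U=\mathbf U(\R),\qquad L=\mathbf L(\R)^0,\qquad G=U\rtimes L.
\]
A tensor representation $E$ integrates to $G$, and $U$ acts on it unipotently.

By (L1), $L$ has a discrete cocompact subgroup $\Lambda$. The $k_0$-points of $\Hom(\Lambda,\mathbf L)$ are dense in its real points, so by (L2) we may assume that $\Lambda\subset\mathbf L(k_0)$. Choose a number field $k\subset k_0$ over which $\mathbf U\rtimes\mathbf L$ is defined and with $\Lambda\subset\mathbf L(k)$. We will show that all classes are detected on the subgroup
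\[
\Gamma=\mathbf U(k)\rtimes\Lambda\subset G.
\]

The inclusion $k\subset\R$ splits off a factor $\R$ from the algebra $k\otimes_\Q\R$. Accordingly,
\[
U':=\mathbf U(k\otimes_\Q\R)=U\times U''.
\]
The group $\Lambda$ acts on both factors. The group $U'\rtimes\Lambda$ contains $\Gamma$. It acts on $E$ through $U\rtimes\Lambda$, and on $X=U'\times L$ by
\[
(u,\lambda)\cdot(v,l)=(u\,\lambda v\lambda^{-1},\lambda l).
\]
The projection $X\to U\times L=G$ is $\Gamma$-equivariant. Restricting (\ref{universal}) to $\Gamma$ and pulling back to $X$, we get the composition
\[
\Omega^*(G;E)^G\xrightarrow{\ i\ }\Omega^*(X;E)^{U'\rtimes\Lambda}
\xrightarrow{\ j\ }C^*\bigl(\Gamma;\Omega^*(X;E)\bigr).
\]
It suffices to show that $i$ and $j$ are injective in cohomology.

The map $i$ has a left inverse. First restrict a form to $G\subset X$; the result is invariant under $U\rtimes\Lambda$. Then average over $G/(U\rtimes\Lambda)=L/\Lambda$, which is compact and has a $G$-invariant probability measure.

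The map $j$ is a quasi-isomorphism. Indeed, $\mathbf U(k)$ and $U'$ are the rational and the real points of the restriction of scalars of $\mathbf U$ from $k$ to $\Q$. By (L3), the $\Lambda$-equivariant inclusion
\[
\Omega^*(X;E)^{U'}=C^*(\mathfrak u';E)\otimes\Omega^*(L)
\longrightarrow C^*\bigl(\mathbf U(k);\Omega^*(X;E)\bigr)
\]
is a quasi-isomorphism, both sides computing $H^*(\mathfrak u';E)\otimes H^*(L)$. Since $\Lambda$ acts freely and properly on $L$, the modules on the left have no higher $\Lambda$-cohomology. The Hochschild--Serre spectral sequence completes the proof.
\end{proof}

\begin{remark}\label{discrete}
One may replace the manifolds $L$ and $G$ in the last proof by their quotients by a maximal compact subgroup of $L$. This shows that $\Hd^*(G;E)\to H^*(G^\delta;E)$ is injective whenever $G=\mathbf G(\R)^0$ with $\mathbf G$ defined over $k_0$.
\end{remark}

Nilpotent Lie algebras are algebraic and unimodular, so we obtain:

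\begin{corollary}
For a simply connected nilpotent Lie group $G$, the map $\Hd^*(G)\to H^*(G^\delta;\R)$ is injective if and only if $\g$ has a basis with algebraic structure constants.
\end{corollary}

\begin{example}
For $\lambda\neq0,1$, consider the ten dimensional nilpotent Lie algebra with nonzero brackets
\[
[x_1,y_1]=z_1,\quad[x_2,y_2]=z_2,\quad[x_3,y_3]=z_1+z_2,\quad[x_4,y_4]=z_1+\lambda z_2 .
\]
The bracket is a pencil of two-forms with Pfaffian $ab(a+b)(a+\lambda b)$. The cross ratio of the four roots is an invariant, up to permutations of the roots, and it is algebraic if the structure constants in some basis are. Hence the volume class is detected exactly when $\lambda$ is algebraic. It is detected for $\lambda=\sqrt2$, and it vanishes on every $\g$-structure for $\lambda=\pi$.
\end{example}

\section{The higher rows of Bott's spectral sequence}

\subsection{The statements}

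In this section $G=SL_n(\C)$ and cohomology has complex coefficients. We consider the holomorphic part of (\ref{bott}), in which $S^q\g^*$ is the space of complex polynomials of degree $q$. Nontrivial irreducible finite dimensional representations of $G$ have no differentiable cohomology. So, by van Est's theorem, this part of the first page is $\mathcal B\otimes\mathcal I$, where
\[
\mathcal B=(\Lambda\g^*)^G=\Lambda(b_2,\dots,b_n),\qquad
\mathcal I=(S\g^*)^G=\C[c_2,\dots,c_n].
\]
Here $b_i(\theta)=\tr\theta^{2i-1}$, and the $c_j$ are the coefficients of the characteristic polynomial. We extend elements of $\mathcal B$ and $\mathcal I$ to $\mathfrak{gl}_n(\C)$ using the projection onto traceless matrices.

A \emph{family of flat bundles} on a finite complex $K$, parametrized by a manifold $S$, is a vector bundle $E$ on $K\times S$ whose transition functions take values in $G$, are smooth along $S$ and are locally constant along $K$. Its invariants are as follows.
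\begin{itemize}
\item For $b\in\mathcal B$ and $s\in S$, the class $b(E_s)\in H^*(K)$ is represented by $b(h^{-1}dh)$, where $h$ is any Hermitian metric on $E_s$, written in flat frames. It is locally constant in $s$, by the rigidity of the Cheeger--Simons classes \cite{ChS}.
\item For $P\in\mathcal I$ of degree $q$, choose a connection on $E$ which extends the flat one along $K$, with curvature $R$. The component of $P(R)$ of bidegree $(q,q)$ is closed along $K$ and defines $P(E)\in H^q(K)\otimes\Omega^q(S)$, independently of the connection. Since $R^{2,0}=0$, this component is $P(R^{1,1})$.
\end{itemize}
For $x=\sum_I b_I\otimes P_I\in\mathcal B\otimes\mathcal I$ we put
\[
x(E)=\sum_I b_I(E_s)\cup P_I(E)\in H^*(K)\otimes\Omega^*(S).
\]
Up to normalization, this is the pull-back of the class $x$ of the first page.

For a partition $\mathbf n=(n_1,\dots,n_r)$ of $n$, let $\mathfrak l_{\mathbf n}\subset\mathfrak{gl}_n(\C)$ be the block diagonal subalgebra and $\mathfrak z_{\mathbf n}$ its center. Restriction defines
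\[
\res_{\mathbf n}:\mathcal B\otimes\mathcal I\longrightarrow
\Lambda\mathfrak l_{\mathbf n}^*\otimes S\mathfrak z_{\mathbf n}^*.
\]

\begin{theorem}\label{kernel}
An element $x\in\mathcal B\otimes\mathcal I$ satisfies $x(E)=0$ for all families of flat $SL_n(\C)$-bundles if and only if $\res_{\mathbf n}(x)=0$ for all partitions $\mathbf n$ of $n$.
\end{theorem}

The form $b_i$ is nonzero on $\mathfrak l_{\mathbf n}$ exactly when some block has size at least $i$. Hence:

\begin{corollary}\label{single}
The class $b_i\otimes P$ vanishes on all families if and only if $P$ vanishes on every diagonal matrix having an eigenvalue of multiplicity at least $i$. In particular $b_n\otimes c_j$ vanishes on all families. For $n=2$ the relations are spanned by the classes $b_2\otimes c_2^k$ with $k\geq1$.
\end{corollary}

These relations also hold in the cohomology ring of the discrete group, and they have a consequence for its plus construction.

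\begin{corollary}
For $n\geq2$, the space $(BSL_n(\C)^\delta)^+$ is not rationally equivalent to an $H$-space.
\end{corollary}

\begin{proof}
A flat bundle on a finite complex is defined over a finitely generated subring of $\C$. So it is a fiber, at a smooth point, of an algebraic family, and derivations of $\C$ define tangent vectors at that point. Evaluating $c_2(E)$ on two linearly independent derivations $D_1,D_2$ gives a class $c\in H^2(G^\delta)$. On the torus with holonomies $\diag(u,u^{-1},1,\dots,1)$ and $\diag(v,v^{-1},1,\dots,1)$, it is a nonzero multiple of $(D_1u\,D_2v-D_2u\,D_1v)/uv$. Thus $c\neq0$. Also $b_n\neq0$ in $H^*(G^\delta)$, by (L1), whereas $b_n\cup c=0$ by Corollary \ref{single}.

By the Milnor--Moore theorem, the homology of a simply connected $H$-space is the graded symmetric coalgebra on its primitives. Hence, in its cohomology, multiplication by a nonzero class of degree two is injective.
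\end{proof}

\begin{remark}\label{jets}
Let $J=U\rtimes G$ be the group of $N$-jets at $0$ of maps $\R^q\to G$, with $N\geq1$. Then $\Hd^*(J)=\mathcal B\otimes H^*(\mathfrak u)^G$. The degree $q$ part of $\mathcal I$ injects into $H^q(\mathfrak u)^G$, as one sees on diagonal matrices. Since $J$ is defined over $\Q$, Remark \ref{discrete} shows that every nonzero $x$ in row $q$ is nonzero on some $N$-jet of a family. The relations of Theorem \ref{kernel} are therefore obstructions to extending jets to actual families.
\end{remark}

\subsection{The proofs}

We may assume that $x=\sum b_I\otimes P_I$ with all $P_I$ of the same degree $q$. We start with the easy direction.

\begin{proposition}\label{necessary}
If $\res_{\mathbf n}(x)\neq0$ for some $\mathbf n$, then $x(E)\neq0$ for some family $E$.
\end{proposition}

\begin{proof}
Let $H=\prod_j SL_{n_j}(\C)$. By (L1), its symmetric space has a compact manifold quotient $N$. The restrictions of elements of $\mathcal B$ to $\mathfrak l_{\mathbf n}$ are pulled back from $(\Lambda\mathfrak h^*)^H$, which injects into $H^*(N)$ because invariant forms are harmonic. Put $K=N\times(S^1)^q$ and $S=(\mathfrak z_{\mathbf n}\cap\g)^q$. Over $(z_1,\dots,z_q)\in S$, take the tautological holonomy along $N$ and the holonomy $\exp z_j$ along the $j$-th circle. Then $x(E)$ is a nonzero constant times
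\[
\sum_I\bigl([b_I|_{\mathfrak h}]\times\mathrm{vol}_{(S^1)^q}\bigr)\otimes P_I(dz_1,\dots,dz_q),
\]
where $P_I$ is viewed as a symmetric multilinear form. This vanishes only if $\res_{\mathbf n}(x)=0$.
\end{proof}

From now on we assume that $\res_{\mathbf n}(x)=0$ for all $\mathbf n$, and that $x(E)\neq0$ for some family. We will reach a contradiction. Taking $\mathbf n=(n)$ shows that $q\geq1$. The first step is to move the problem to the boundary of the representation variety.

\begin{lemma}\label{residue}
There are an algebraic family $E$ on a finite complex $K$, parametrized by a smooth connected complex variety $S$ of dimension $q$, a normal crossing compactification of $S$, and a boundary point with algebraic local coordinates $t_1,\dots,t_q$, such that the boundary is locally $t_1\cdots t_q=0$ and
\begin{equation}\label{period}
\sum_I b_I(E_s)\cup\int_T P_I(E)\neq0\quad\text{in }H^*(K)
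\end{equation}
for all small tori $T=\{|t_1|=\epsilon_1,\dots,|t_q|=\epsilon_q\}$.
\end{lemma}

\begin{proof}
We may assume that $K$ is connected. Locally on the parameter space, a family is a smooth map to the complex variety $\Hom(\pi_1K,G)$. Stratify this variety by finitely many smooth subvarieties. On a dense open set of parameters, the map locally takes values in one stratum. So $x$ is nonzero on the tautological family over some stratum. There it is a holomorphic $q$-form, and it stays nonzero on some smooth connected subvariety $S$ of dimension $q$.

Let $F=\C(S)$, and let $\mathcal L^j\subset\Omega^j_{F/\C}$ be the $\C$-span of the forms $d\log f_1\wedge\dots\wedge d\log f_j$. The class $c_j(E)$ is pulled back from the class in $H^j(GL_n(F);\Omega^j_{F/\C})$ defined by the $j$-th Chern polynomial of $\mathfrak{gl}_n$. This universal class vanishes on $GL_{j-1}(F)$. On the diagonal subgroup it is an elementary symmetric function of the $d\log$'s of the entries. By (F1), $c_j(E)\in H^j(K)\otimes\mathcal L^j$.

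Since the classes $b_I(E_s)$ do not depend on $s$, it follows that $x(E)\in H^*(K)\otimes\mathcal L^q$. Shrink $S$ so that the functions involved are units, compactify, and apply (F2).
\end{proof}

We will represent the class (\ref{period}) by forms that tend to zero as the torus shrinks. Choose positive numbers $\gamma_1,\dots,\gamma_q$ which are linearly independent over $\Q$, and consider the tori
\[
T_\lambda=\{t_j=e^{-\lambda\gamma_j+\sqrt{-1}\,\theta_j}\},\qquad\lambda\to\infty.
\]
Every $f\in F^\times$ is a quotient of convergent power series in $t$. So it has a unique leading monomial:
\begin{equation}\label{leading}
f=a\,t^k\bigl(1+O(e^{-\epsilon\lambda})\bigr)\quad\text{on }T_\lambda,
\end{equation}
with $a\in\C^\times$, $k\in\Z^q$ and $\epsilon>0$. The same bound holds for the $\theta$-derivatives of the error. The formula $\val f=\langle k,\gamma\rangle$ defines a valuation on $F$, with value group $A=\sum\Z\gamma_j$.

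We view $E$ as a local system of $F$-vector spaces on $K$. A \emph{norm} on such a space $V$ is a function of the form
\[
\nu\Bigl(\sum f_je_j\Bigr)=\min_j\,(\val f_j+w_j),
\]
for a basis $e_1,\dots,e_n$ and real numbers $w_j$. We say that the basis is \emph{adapted} to $\nu$, with \emph{weights} $w_j$.

\begin{lemma}\label{norms}
After subdividing $K$, there are norms $\nu_y$ on the fibers over the points $y\in K$ with the following property. Over each closed simplex $\sigma$ there is a flat frame $e^\sigma$ which is adapted to all the $\nu_y$, $y\in\sigma$, and whose weights $w^\sigma_j(y)$ are affine functions of $y$.
\end{lemma}

\begin{proof}
For each vertex $u$, choose a basis $\xi_{u,1},\dots,\xi_{u,n}$ of the dual fiber. On a simplex, with barycentric coordinates $y_u$, put
\[
\nu_y(v)=\min_{u,j}\bigl(\val\xi_{u,j}(v)-Cy_u\bigr),
\]
where $u$ runs over its vertices. If $C$ is large, the vertices with $y_u=0$ do not affect the minimum. The definition is then compatible with faces.

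Among the bases $B$ formed by $n$ of the covectors $\xi_{u,j}$, choose one that minimizes
\[
\val\det B-C\sum_{\xi_{u,j}\in B}y_u .
\]
By Cramer's rule, the minimum defining $\nu_y(v)$ is attained on $B$ for every $v$. So the dual frame is adapted to $\nu_y$, with weights $-Cy_u$. The set where a given $B$ is minimal is a closed convex polyhedron. We take a subdivision refining all these polyhedra.
\end{proof}

We now compare the frames of different simplices. Let $y$ be an interior point of a simplex $\tau\subset\sigma\cap\sigma'$, and write $e^{\sigma'}_j=\sum_i g_{ij}e^\sigma_i$. If $g_{ij}\neq0$, the affine function
\[
\val g_{ij}+w_i^\sigma-w_j^{\sigma'}
\]
is nonnegative on $\tau$. So either it is positive at $y$, or it vanishes on all of $\tau$. Over $T_\lambda$, consider the \emph{rescaled frames} $e^{\lambda w^\sigma_j(y)}e^\sigma_j$. By (\ref{leading}), the matrix $\tilde g$ relating them and its $\theta$-derivatives are bounded uniformly in $y$ and in large $\lambda$. For fixed $y$ we have, together with $\theta$-derivatives,
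\begin{equation}\label{limit}
\tilde g=\ell(\theta)+O(e^{-\epsilon\lambda}),\qquad
\ell_{ij}(\theta)=a_{ij}\,e^{\sqrt{-1}\langle k_{ij},\theta\rangle},
\end{equation}
where $a_{ij}\neq0$ only if $w_j^{\sigma'}-w_i^\sigma=\langle k_{ij},\gamma\rangle$ on all of $\tau$. The same applies to $\tilde g^{-1}$, so $\ell$ is invertible.

Group the vectors $e_j^\sigma$ into \emph{$\tau$-blocks}, according to the class of the affine function $w^\sigma_j|_\tau$ modulo constants in $A$. The matrix $\ell$ matches the $\tau$-blocks of $e^\sigma$ with those of $e^{\sigma'}$. In particular, their sizes form a partition $\mathbf n(\tau)$ that depends only on $\tau$.

Choose a $\Q$-linear map $\pi:\R\to\Q^q$ sending $\gamma_1,\dots,\gamma_q$ to the standard basis. Let $m^\sigma_j:\sigma\to\R^q$ be the affine map which equals $\pi(w^\sigma_j)$ at the vertices. Then
\begin{equation}\label{lift}
w_j^{\sigma'}-w_i^\sigma=\langle k,\gamma\rangle\ \text{ on }\tau
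\quad\Longrightarrow\quad m_j^{\sigma'}-m_i^\sigma=k\ \text{ on }\tau .
\end{equation}
For $P\in\mathcal I$ of degree $q$, define a closed $q$-form on $\sigma$ by
\[
\varpi(P)=\int_{\theta}P(R^\sigma),\qquad
R^\sigma=\sqrt{-1}\,\diag\bigl(\langle dm_j^\sigma,d\theta\rangle\bigr).
\]
By (\ref{lift}), these forms agree on common faces, so they define a form $\varpi(P)$ on $K$. Moreover, the restriction of $R^\sigma$ to a face $\tau$ is scalar on each $\tau$-block, that is, it takes values in $\mathfrak z_{\mathbf n(\tau)}$.

To patch local constructions we use a collapsing map. Fix $0<\eta<1/(1+\dim K)$ and a smooth function $\psi$ which is zero on $[0,\eta]$ and positive on $(\eta,1]$. Define $c:K\to K$ by
\[
c(z)_u=\psi(z_u)\Big/\sum_v\psi(z_v).
\]
This map is linearly homotopic to the identity. It sends the neighborhood
\[
N_\sigma=\{z: z_u<\eta\text{ for all }u\notin\sigma\}
\]
of $\sigma$ into $\sigma$. If $c(z)$ is interior to $\tau$, then $dc_z$ is tangent to $\tau$, since $\psi'$ vanishes wherever $\psi$ does. Extend $e^\sigma$ to a flat frame on $N_\sigma$, which deformation retracts onto $\sigma$. Choose a partition of unity $\{\varphi_\sigma\}$ subordinate to $\{N_\sigma\}$.

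\begin{lemma}\label{chern}
For large $\lambda$, the class $\int_{T_\lambda}P(E)\in H^q(K)$ is represented by $\varpi(P)$.
\end{lemma}

\begin{proof}
On $N_\sigma\times T_\lambda$ define a connection by
\[
\nabla^\sigma e_j^\sigma=\sqrt{-1}\,\langle m^\sigma_j\circ c,d\theta\rangle\,e_j^\sigma .
\]
The connection $\sum\varphi_\sigma\nabla^\sigma$ extends the flat one along $K$. On $N_{\sigma_0}$, the mixed part of its curvature is
\[
R^{1,1}=\sum_\sigma d\varphi_\sigma\wedge(\nabla^\sigma-\nabla^{\sigma_0})
+\sum_\sigma\varphi_\sigma\,c^*R^\sigma,
\]
where $R^\sigma$ acts in the frame $e^\sigma$.

Fix $z\in N_{\sigma_0}$, and let $y=c(z)$ be interior to $\tau$. All the simplices contributing at $z$ contain $\tau$. Write the endomorphisms above in the frame $e^{\sigma_0}$ rescaled at $y$. They are then bounded uniformly in $z$ and $\lambda$. By (\ref{limit}) and (\ref{lift}), the difference $\nabla^\sigma-\nabla^{\sigma_0}$ tends to zero. Since $dc_z$ is tangent to $\tau$, the matrix $\ell$ conjugates $c^*R^\sigma$ to $c^*R^{\sigma_0}$. Thus $R^{1,1}$ tends to $c^*R^{\sigma_0}$.

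As $P$ is invariant, the forms $\int_{T_\lambda}P(R^{1,1})$ are uniformly bounded and converge pointwise to $c^*\varpi(P)$. Their cohomology class does not depend on $\lambda$: it is a K\"unneth component of a Chern--Weil class of $E$ on $K\times T_\lambda$. By dominated convergence, $c^*\varpi(P)$ has the same periods, and hence so does $\varpi(P)$.
\end{proof}

Next we treat the classes $b_I$. Let $E_\lambda$ be the flat bundle on $K$ over the point $\theta=0$ of $T_\lambda$. Let $h^\sigma$ be the metric on $N_\sigma$ for which, at $z$, the frame $e^\sigma$ rescaled at $c(z)$ is orthonormal. Put $h_\lambda=\sum\varphi_\sigma h^\sigma$.

\begin{lemma}\label{borel}
Let $z_0\in K$, with $c(z_0)$ interior to $\tau$. On some neighborhood of $z_0$ there are one-forms $\vartheta_\lambda$ with values in $\mathfrak l_{\mathbf n(\tau)}$ such that, for all $b\in\mathcal B$,
\[
b(h_\lambda^{-1}dh_\lambda)-b(\vartheta_\lambda)\longrightarrow0\quad\text{uniformly.}
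\]
\end{lemma}

\begin{proof}
Near $z_0$, only simplices containing $\tau$ contribute to $h_\lambda$. Pick one of them, and use its frame rescaled at the fixed point $c(z_0)$. This is a flat frame, in which
\[
h_\lambda=\sum_\sigma\varphi_\sigma\,\tilde g_\sigma^*\Delta_\sigma\tilde g_\sigma .
\]
Here the $\tilde g_\sigma=\ell_\sigma+O(e^{-\epsilon\lambda})$ are constant matrices as in (\ref{limit}), and $\Delta_\sigma$ is diagonal with entries
\[
\exp\bigl(-2\lambda\,(w_j^\sigma(c(z))-w_j^\sigma(c(z_0)))\bigr).
\]
Given $\delta>0$, the matrices $\Delta_\sigma^{\pm1}$ and $d\Delta_\sigma$ are $O(e^{\delta\lambda})$ on a small enough neighborhood of $z_0$.

Let $\bar h_\lambda$ be given by the same sum with $\ell_\sigma$ in place of $\tilde g_\sigma$. It is block diagonal for the $\tau$-blocks. Moreover $\bar h_\lambda^{\pm1}$ and $d\bar h_\lambda$ are $O(e^{\delta\lambda})$, while $h_\lambda-\bar h_\lambda$ and its differential are $O(e^{(\delta-\epsilon)\lambda})$. For small $\delta$, the form $\vartheta_\lambda=\bar h_\lambda^{-1}d\bar h_\lambda$ therefore satisfies
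\[
\vartheta_\lambda=O(e^{2\delta\lambda}),\qquad
h_\lambda^{-1}dh_\lambda-\vartheta_\lambda=O(e^{(4\delta-\epsilon)\lambda}).
\]
Elements of $\mathcal B$ have degree less than $n^2$, so it suffices to take $(2n^2+4)\delta<\epsilon$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{kernel}]
By Lemma \ref{chern}, and since $c\circ c$ is homotopic to the identity, the class (\ref{period}) is represented for every large $\lambda$ by
\[
\Xi_\lambda=\sum_I b_I(h_\lambda^{-1}dh_\lambda)\wedge(c\circ c)^*\varpi(P_I).
\]
Let $z_0\in K$, with $c(z_0)$ interior to $\tau$. The map $c\circ c$ sends the neighborhood $c^{-1}(N_\tau)$ of $z_0$ into $\tau$. On this neighborhood, the forms $(c\circ c)^*\varpi(P_I)$ are obtained by evaluating the $P_I$ on one and the same form with values in $\mathfrak z_{\mathbf n(\tau)}$, and they do not depend on $\lambda$. Since $\res_{\mathbf n(\tau)}(x)=0$, we get
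\[
\sum_I b_I(\vartheta_\lambda)\wedge(c\circ c)^*\varpi(P_I)=0
\]
near $z_0$. By Lemma \ref{borel}, $\Xi_\lambda$ tends to zero uniformly near $z_0$, and by compactness it does so on all of $K$. So the class (\ref{period}) is zero, which contradicts Lemma \ref{residue}. Together with Proposition \ref{necessary}, this proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AcC} L.~Accornero and M.~Crainic, \emph{Haefliger's differentiable cohomology}, arXiv:2012.07777.

\bibitem{AC} C.~Arias Abad and M.~Crainic, \emph{Representations up to homotopy and Bott's spectral sequence for Lie groupoids}, Adv. Math. 248 (2013).

\bibitem{Bor} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963).

\bibitem{BT} A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973).

\bibitem{Bott} R.~Bott, \emph{On the Chern--Weil homomorphism and the continuous cohomology of Lie groups}, Adv. Math. 11 (1973).

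\bibitem{BH} R.~Bott and A.~Haefliger, \emph{On characteristic classes of $\Gamma$-foliations}, Bull. Amer. Math. Soc. 78 (1972).

\bibitem{ChS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, in Lecture Notes in Math. 1167, Springer, 1985.

\bibitem{CS} M.~Culler and P.~Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. 117 (1983).

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{Dup} J.~L.~Dupont, \emph{Scissors congruences, group homology and characteristic classes}, World Scientific, 2001.

\bibitem{Fuks} D.~B.~Fuks, \emph{Non-trivialit\'e des classes caract\'eristiques des $\g$-structures. Applications aux classes caract\'eristiques des feuilletages}, C. R. Acad. Sci. Paris 284 (1977).

\bibitem{GI} O.~Goldman and N.~Iwahori, \emph{The space of $p$-adic norms}, Acta Math. 109 (1963).

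\bibitem{Gol} W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).

\bibitem{Hae} A.~Haefliger, \emph{Differential cohomology}, in Differential topology (Varenna, 1976), Liguori, 1979.

\bibitem{Haz} M.~Hazewinkel, \emph{A duality theorem for the cohomology of Lie algebras}, Math. USSR Sbornik 12 (1970).

\bibitem{Hur} S.~Hurder, \emph{Classifying foliations}, arXiv:0804.1240.

\bibitem{Mal} A.~I.~Malcev, \emph{On a class of homogeneous spaces}, Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949).

\bibitem{Mil} J.~Milnor, \emph{On the homology of Lie groups made discrete}, Comment. Math. Helv. 58 (1983).

\bibitem{MS} J.~Morgan and P.~Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures I}, Ann. of Math. 120 (1984).

\bibitem{Nom} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954).

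\bibitem{Sus} A.~A.~Suslin, \emph{Homology of $GL_n$, characteristic classes and Milnor $K$-theory}, in Lecture Notes in Math. 1046, Springer, 1984.

\bibitem{Weil} A.~Weil, \emph{On discrete subgroups of Lie groups}, Ann. of Math. 72 (1960).

\bibitem{Win} J.~Winkelmann, \emph{Only countably many simply-connected Lie groups admit lattices}, in Complex analysis and geometry (Trento, 1995), Longman, 1997.

\end{thebibliography}
\end{document}
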